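\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\rrho}{{\bm\rho}}
\newcommand{\mmu}{{\bm\mu}}
\newcommand{\X}{\mathfrak X_0}
\newcommand{\cE}{\mathcal E_\eps}
\newcommand{\cF}{\mathcal F_\eps}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
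\newcommand{\sU}{\mathsf U}
\newcommand{\dst}{\mathbf d}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Equilibration at the unperturbed rate]{Equilibration at the unperturbed rate for cross diffusion systems with nonlocal interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two species that diffuse nonlinearly, attract each other through a $\lambda$-convex kernel, and are coupled by cross diffusion of strength $\eps$. Matthes and Parsch proved convergence to a compactly supported steady state at rate $\lambda-C_0\eps$, for small $\eps>0$ and for couplings that are very flat where one species is absent. We remove both the loss in the rate and the flatness assumption. Convergence holds at the rate $\lambda$, which is optimal, and the standard coupling $\rho_1\rho_2$ is covered. For the quadratic model, we obtain exponential convergence in the entire range $|\eps|<1$.

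The proof rests on a change of unknowns that decouples the dissipation, and on a transport inequality with remainder, by which only the tails of a solution can decay as slowly as the rate $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-time behaviour of the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_1=\dv\big(\rho_1\nabla[F_1'(\rho_1)+\eps\partial_1h(\rho_1,\rho_2)+K*\rho_2]\big),\\
\partial_t\rho_2=\dv\big(\rho_2\nabla[F_2'(\rho_2)+\eps\partial_2h(\rho_1,\rho_2)+K*\rho_1]\big)
\end{cases}
\end{equation}
for a pair $\rrho=(\rho_1,\rho_2)$ of probability densities on $\R^d$. The convex functions $F_j$ generate diffusion of porous medium type, the function $h$ generates cross diffusion, and the radial kernel $K$ satisfies $\nabla^2K\ge\lambda>0$. Formally, \eqref{eq:system} is the Wasserstein gradient flow of
\[
\cE(\rrho)=\int\big[F_1(\rho_1)+F_2(\rho_2)+\eps h(\rho_1,\rho_2)+\rho_1K*\rho_2\big]\dd x .
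\]

\subsection{Motivation: the cost of cross diffusion}
If $\eps=0$ and the combined center of mass is fixed, then the energy is geodesically $\lambda$-convex \cite{McC,Z}, and solutions equilibrate at rate $\lambda$. Cross diffusion destroys even semi-convexity, as shown by Beck, Matthes and Zizza \cite{BMZ}. These authors nevertheless obtained the rate $\lambda-C_0\eps$ under confinement by external potentials. Matthes and Parsch \cite{MP} proved the same rate for \eqref{eq:system}, and theirs is the result that we improve.

Both papers freeze the coupling at the steady state $\bar\rrho$ and treat $\partial_jh(\bar\rrho)$ as a semi-convex potential. To this end, it is assumed in \cite{MP} that $\nabla h$ vanishes on the coordinate axes, that
\begin{equation}\label{eq:old}
|\partial_i\partial_jh(r)|\le\kappa F_i''(r_i)\min\big\{1,\,F_1'(r_1),\,F_2'(r_2),\,\sqrt{r_i/r_j}\big\},
\end{equation}
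and that $\partial_i\partial_jh/F_i''$ is a locally Lipschitz function of $(F_1'(r_1),F_2'(r_2))$. Thus a rare species does not feel the pressure of an abundant one.

This excludes the most common choice $F_j(r)=r^2/2$, $h(r)=r_1r_2$. Quadratic energies of that kind govern the thin film Muskat problem. There, convergence to equilibrium is proved in \cite{LM,ACCL} without a rate, and exponential decay is observed numerically in \cite{ACCL}. Existence theory for related systems is developed in \cite{DEF}. The results on exponential decay in \cite{ARSW,GJ} concern bounded domains.

We show that the minimum in \eqref{eq:old} can be replaced by $1$, that the other two assumptions can be dropped, and that small cross diffusion does not lower the rate.

\subsection{Main result}
Let $\X$ be the set of pairs of probability measures with finite second moments and $\int x(\rho_1+\rho_2)=0$. It carries the metric $\dst$, where $\dst^2$ is the sum of the squared $L^2$-Wasserstein distances of the components. Put $j'=3-j$ and
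\[
U_j=F_j'(\rho_j),\qquad p_j=U_j+\eps\partial_jh(\rrho),\qquad \xi_j=\nabla(p_j+K*\rho_{j'}).
\]
The dissipation is $\cD(\rrho)=\sum_j\int\rho_j|\xi_j|^2$ if $U=(U_1,U_2)\in H^1(\R^d)$, and $+\infty$ otherwise. A \emph{weak solution} is a continuous curve $\rrho:[0,\infty)\to\X$ of bounded energy that solves \eqref{eq:system} in distributions and satisfies $\int_0^T(\|U\|_{H^1}^2+\cD(\rrho))\dd t<\infty$ for all $T$.

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp} below, there are positive constants $\bar\eps,C_0,C_1$ such that the following holds whenever $|\eps|\le\bar\eps$.
\begin{enumerate}
\item[(i)] $\cE$ has exactly one minimizer $\bar\rrho$ in $\X$. It is radial, continuous and compactly supported. On $\X$, the relative energy $\cR=\cE-\cE(\bar\rrho)$ satisfies
\[
\dst(\rrho,\bar\rrho)^2+\|\rrho-\bar\rrho\|_{L^1}^2\le C_1\cR(\rrho).
\]
\item[(ii)] Every $\rrho\in\X$ of finite energy satisfies $\cD(\rrho)\ge2(\lambda-C_0|\eps|)\cR(\rrho)$.
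\item[(iii)] Every $\rrho^0\in\X$ of finite energy is the initial value of a weak solution with
\[
\cR(\rrho(t))\le C_1e^{-2\lambda t}\,\cR(\rrho^0)\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

As in \cite{MP}, the solution is a limit of the minimizing movement scheme, and its uniqueness is not claimed. For the quadratic model, we determine the exact range of $\eps$.

\begin{theorem}\label{thm:model}
Let $F_j(r)=r^2/2$, $h(r)=r_1r_2$ and $K(x)=\lambda|x|^2/2$. If $|\eps|<1$, then $\cE$ has a unique minimizer in $\X$, and there is $\lambda_\eps>0$ such that $\cD\ge2\lambda_\eps\cR$. Moreover, every $\rrho^0\in\X$ of finite energy is the initial value of a weak solution with $\cR(\rrho(t))\le e^{-2\lambda_\eps t}\cR(\rrho^0)$. In $\X\cap L^2$, there are infinitely many minimizers if $\eps\ge1$, and there is none if $\eps\le-1$.
\end{theorem}

We do not determine the best $\lambda_\eps$. Three examples in the appendix mark the limits of Theorem \ref{thm:main}. The exponent $2\lambda$ cannot be increased, even if $C_1$ may depend on $\rrho^0$. Neither the smallness of $\eps$ nor the remaining bound on $h$ can be replaced by strict convexity of $F_1+F_2+\eps h$.

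\subsection{Strategy of proof}
The first idea is visible in the quadratic model, with a common potential $\Phi$ in place of $K*\rho_{j'}$. Let $q_j=\rho_j+\eps\min\{\rho_1,\rho_2\}$. Then
\[
\nabla(q_1+\Phi)=\xi_1\ \text{ on }\{\rho_1\ge\rho_2\},\qquad
\nabla(q_1+\Phi)=\frac{\xi_1-\eps\xi_2}{1-\eps}\ \text{ on }\{\rho_1<\rho_2\}.
\]
The velocity of the second species enters only where that species is the more abundant one. Hence $\cD$ controls $\int q_j|\nabla(q_j+\Phi)|^2$, which is the dissipation of a scalar equation. We construct such a change of unknowns in general, and we transfer inequalities from the decoupled system in the spirit of Holley and Stroock \cite{HS}. The frozen coupling is absorbed into the nonlinearity instead of the potential, so no semi-convexity is needed.

The second idea removes the loss in the rate. We prove $\cD\ge2\lambda_*\cR-C\cT$ with some $\lambda_*>\lambda$, where $\cT$ measures the second moment outside a large ball. The gain comes from combining the remainder in displacement convexity with an $L^1$-Poincar\'e inequality, a technique taken from \cite{FMP,FIL,CE}. The tail $\cT$ in turn decays like $e^{-2\lambda t}$, because the pressure far from the origin is of higher order.

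\subsection{Outline}
Section \ref{sec:prelim} contains the hypotheses and some tools. The minimizer is studied in Section \ref{sec:min}, and weak solutions are constructed in Section \ref{sec:jko}. Section \ref{sec:exp} completes the proofs of both theorems. The examples are in Appendix \ref{sec:ex}.

\section{Preliminaries and hypotheses}\label{sec:prelim}

\subsection{Notations and definitions}
The positive constants $c,C$ depend only on $d,K,F_1,F_2,\kappa$, and $f\simeq g$ means $cf\le g\le Cf$. Up to and including Section \ref{sec:decay}, $|\eps|$ is small in terms of these data. We write
\[
\cF(r)=F_1(r_1)+F_2(r_2)+\eps h(r),\qquad \cW(\rrho)=\int\rho_1K*\rho_2,\qquad\cM(\rrho)=\int|x|^2(\rho_1+\rho_2),
\]
and $\|f\|_*=\int(1+|x|)|f|$. The energy is $+\infty$ on pairs that are not absolutely continuous. The Bregman divergence of a convex function $G$ is $B_G(r|\bar r)=G(r)-G(\bar r)-\nabla G(\bar r)\cdot(r-\bar r)$. Finally, $N(t)=\sqrt{1+t^2}-1\simeq\min\{t,t^2\}$ for $t\ge0$.

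\subsection{Summary of hypotheses}
\begin{hypothesis}\label{hyp}
For $i,j\in\{1,2\}$, we require:
\begin{itemize}
\item $K\in C^2(\R^d)$ is radial, $K(0)=0$, and $0<\lambda\le\nabla^2K\le\Lambda$.
\item $F_j\in C^2([0,\infty))$, $F_j(0)=F_j'(0)=0$, $F_j''>0$ on $(0,\infty)$, and $\liminf_{r\to\infty}F_j''(r)>0$. Near zero, $F_j''(r)\simeq r^{\beta_j}$ for some $\beta_j\ge0$. McCann's condition $r^2F_j''\ge rF_j'-F_j$ holds.
\item $h\in C^2([0,\infty)^2)$ vanishes on both axes, and
\begin{equation}\label{eq:h}
|\partial_i\partial_jh(r)|\le\kappa F_i''(r_i).
\end{equation}
\end{itemize}
\end{hypothesis}
Each of these conditions is part of the hypotheses of \cite{MP} or follows from them.

\begin{example}
The coupling $h(r)=r_1r_2$ is admissible whenever $F_1''(0),F_2''(0)>0$. For $F_j(r)=r^{a_j}/a_j$ with $a_j\ge2$, consider $h(r)=r_1^{b_1}r_2^{b_2}(1+r_1+r_2)^{-\gamma}$ with $b_1+b_2\le\gamma+\min_ja_j$. Since $|\partial_i\partial_jh|\le Ch/(r_ir_j)$, it is admissible if $b_j\ge a_j$. In \cite{MP}, one needs $b_j\ge2a_j-1$.
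\end{example}

\subsection{Basic implications of the hypotheses}
By \eqref{eq:h}, the quadratic forms $\nabla^2\cF$ and $\operatorname{diag}(F_1'',F_2'')$ agree up to a factor $1+O(\eps)$. Hence $\cF$ is strictly convex, and
\begin{equation}\label{eq:breg}
B_{\cF}(r|\bar r)=(1+O(\eps))\sum_jB_{F_j}(r_j|\bar r_j).
\end{equation}
In particular $\cF\simeq F_1+F_2$, and the total pressure $P=\rrho\cdot p-\cF(\rrho)=B_{\cF}(0|\rrho)$ is comparable to $\sum_j(\rho_jU_j-F_j(\rho_j))\ge0$. For $r,\bar r$ in a fixed bounded interval,
\begin{equation}\label{eq:power}
|F_j'(r)-F_j'(\bar r)|\simeq(r+\bar r)^{\beta_j}|r-\bar r|,\qquad
B_{F_j}(r|\bar r)\simeq(r+\bar r)^{\beta_j}|r-\bar r|^2 .
\end{equation}
Moreover, $r\le C(1+F_j'(r))$ and $r^2\le C(r+F_j(r))$, and $\cW\ge\frac\lambda2\cM$ on $\X$. Thus the energy bounds the $L^2$-norm and the second moments. Since $\cF$ is convex and $K\ge0$, the sublevels of $\cE$ in $\X$ are narrowly compact.

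We have $P=\cF^*(p)$, where the conjugate is taken over $[0,\infty)^2$, and $\nabla\cF^*$ is continuous and of linear growth. For pairs of finite energy with $U\in H^1$, it follows that
\begin{equation}\label{eq:gradP}
P\in W^{1,1}(\R^d),\qquad\nabla P=\rho_1\nabla p_1+\rho_2\nabla p_2 .
\end{equation}

Define $\theta_j$ by $\theta_j(F_1'(r_1),F_2'(r_2))=\partial_jh(r)$, so that $p=U+\eps\theta(U)$. Then $\theta(0)=0$, and by \eqref{eq:h}, $\theta_j$ is $\kappa$-Lipschitz in each variable. For $z\in\R^2$, the contraction principle gives a unique solution $U=\sU(z)$ of $U_j=(z_j-\eps\theta_j(U))_+$, $j=1,2$. The map $\sU$ is $C$-Lipschitz and vanishes on $(-\infty,0]^2$. For $U\in[0,\infty)^2$,
\begin{equation}\label{eq:kkt}
U=\sU(z)\quad\Longleftrightarrow\quad p_j\ge z_j,\text{ with equality if }U_j>0\quad(j=1,2).
\end{equation}

Next, we collect estimates for the interaction. The Hessian bound gives
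\begin{equation}\label{eq:second}
|K(z+v-w)-K(z+v)-K(z-w)+K(z)|\le\Lambda|v||w|.
\end{equation}
For functions $f,g$ with integral zero, we therefore have
\begin{equation}\label{eq:bilinear}
|\nabla K*f|\le\Lambda\|f\|_*,\qquad\Big|\int gK*f\Big|\le\Lambda\|f\|_*\|g\|_* .
\end{equation}
Suppose that $x+v_j(x)$ pushes a probability density $\mu_j$ to $\mu_j'$, and let $a_j=\int\mu_jv_j$. Integrating the $\lambda$-convexity inequality for $K$ against $\mu_1\otimes\mu_2$, as in \cite{Z}, yields
\begin{equation}\label{eq:Wconv}
\cW(\mmu')-\cW(\mmu)\ge\sum_j\int\mu_j\Big(v_j\cdot\nabla K*\mu_{j'}+\frac\lambda2|v_j|^2\Big)+\frac\lambda2\big(|a_1|^2+|a_2|^2-|a_1+a_2|^2\big).
\end{equation}
For internal energies, we use McCann's argument and keep the remainder.

\begin{lemma}\label{lem:transport}
Let $G\in C([0,\infty))\cap C^1((0,\infty))$ with $G(0)=0$. Assume that $\Pi(r)=rG'(r)-G(r)\ge0$, with $\Pi(0)=0$, and that $r^{-1+1/(2d)}\Pi(r)$ is nondecreasing. Let $\sigma,\sigma'$ be densities of equal mass and finite second moments, with $G(\sigma),G(\sigma'),\Pi(\sigma)\in L^1$. Let $x+v=\nabla\varphi$ be the Brenier map from $\sigma$ to $\sigma'$, and let $\nabla v$ be the absolutely continuous part of $Dv$. Then
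\begin{equation}\label{eq:transport}
\int G(\sigma')-\int G(\sigma)\ge\int\Pi(\sigma)\big[cN(|\nabla v|)-\tr\nabla v\big].
\end{equation}
If $\sigma'$ has compact support, $\Pi(\sigma)\in W^{1,1}$ and $|x|\nabla\Pi(\sigma)\in L^1$, then the left-hand side is at least $\int v\cdot\nabla\Pi(\sigma)$.
\end{lemma}
\begin{proof}
Let $\nu_1,\dots,\nu_d\ge0$ be the eigenvalues of $\mathbf 1+\nabla v$, and let $J$ be their product. McCann's change of variables formula \cite[Theorem 4.4]{McC} reads $\int G(\sigma')=\int G(\sigma/J)J$. The assumption on $\Pi$ makes $t\mapsto t^{2d}G(rt^{-2d})$ convex, with derivative $-2d\,\Pi(r)$ at $t=1$. Hence $G(\sigma/J)J-G(\sigma)\ge-2d\,\Pi(\sigma)(J^{1/(2d)}-1)$. By the arithmetic--geometric mean inequality,
\[
2d(J^{1/(2d)}-1)\le2\sum_i(\sqrt{\nu_i}-1)=\tr\nabla v-\sum_i(\sqrt{\nu_i}-1)^2,
\]
and \eqref{eq:transport} follows. If $\sigma'$ has compact support, then $\varphi$ can be chosen globally Lipschitz. The singular part of $\Delta\varphi$ is nonnegative. Approximating $\Pi(\sigma)$ in $W^{1,1}$ by nonnegative test functions, we get $\int\Pi(\sigma)(d+\tr\nabla v)\le-\int\nabla\varphi\cdot\nabla\Pi(\sigma)$. It remains to use $d\int\Pi(\sigma)=-\int x\cdot\nabla\Pi(\sigma)$.
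\end{proof}

\section{Existence and properties of the minimizer}\label{sec:min}

\subsection{Radial profiles}
Let $\bar\rrho$ minimize $\cE$ among radial pairs. Write $\bar U,\bar p$ for the associated quantities, and $\Phi_j=K*\bar\rho_{j'}$. Let $f$ be radial and bounded, with $\int f=0$ and $\bar\rho_j+f\ge0$, and supported in a set on which $|x|$ and $\bar\rrho$ are bounded. Minimality gives $\int(\bar p_j+\Phi_j)f\ge0$. Moving mass between level sets of $\bar p_j+\Phi_j$, we find constants $\bar c_j$ with $\bar p_j+\Phi_j\ge\bar c_j$ a.e., and with equality on $\{\bar\rho_j>0\}$. By \eqref{eq:kkt},
\[
\bar U=\sU(\bar c_1-\Phi_1,\bar c_2-\Phi_2).
\]

We can write $\Phi_j(x)=\phi_j(|x|^2/2)$ with $\lambda\le\phi_j'\le\Lambda$. Extend $\phi_j$ to $\R$ with slope $\lambda$. For $s\in\R$ and $u\in\R^2$, set
\[
\ell_j(s,u)=u_j-\phi_j(s)-\eps\theta_j\big(\sU(u-\phi(s))\big).
\]
Then $\sU_j(u-\phi(s))=\ell_j(s,u)_+$ and $\partial_s\ell_j=-(1+O(\eps))\phi_j'$. Thus $\ell_j(\cdot,u)$ has a unique zero $s_j(u)$, which is $C$-Lipschitz in $u$. It marks the free boundary of species $j$ in the profile with multipliers $u$. With $\bar s_j=s_j(\bar c)$, we obtain
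\begin{equation}\label{eq:profile}
\bar U_j(x)\simeq(\bar s_j-|x|^2/2)_+ .
\end{equation}
The mass constraint forces $\bar s_j\simeq1$. We fix $R,M\ge1$, independent of $\eps$, such that both $\bar\rho_j$ are supported in $\{|x|\le R/2\}$ and bounded by $M/2$. The \emph{tail} of a pair is
\[
\cT(\rrho)=\int(|x|-R)_+^2(\rho_1+\rho_2).
\]
The value of the coupling at the free boundary,
\[
\gamma_j(u)=\theta_j\big(\sU(u-\phi(s_j(u)))\big),
\]
is again $C$-Lipschitz in $u$. We state its properties for $j=1$.

\begin{lemma}\label{lem:gamma}
Let $x\in\R^d$, $U\in[0,\infty)^2$ and $u=U+\eps\theta(U)+\Phi(x)$.
\begin{enumerate}
\item[(a)] If $U_1=0$, then $\gamma_1(u)=\theta_1(U)$.
\item[(b)] If $\gamma_1(u)\ne0$, then $\beta_1=0$ and $U_1\le CU_2$.
\item[(c)] If $U=\bar U(x)$ and $U_1>0$, then $\gamma_1(u)=\gamma_1(\bar c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=|x|^2/2$. By \eqref{eq:kkt}, $\sU(u-\phi(s))=U$. Hence $\ell_j(s,u)=U_j$ and $s_j(u)-s\simeq U_j$, which gives (a).

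If $\beta_1>0$, then $\partial_2\partial_1h(0,\cdot)=0$ by \eqref{eq:h}, so $\theta_1(0,\cdot)=0$ and $\gamma_1\equiv0$. If $s_2(u)\le s_1(u)$, then $\gamma_1(u)=\theta_1(0)=0$. This proves (b).

In (c), we have $u=\bar c$ if $U_2>0$. If $U_2=0$, then $s_2(u)=s<s_1(u)$ and $\bar s_2\le s<\bar s_1$, so both sides vanish.
\end{proof}

\subsection{Effective nonlinearities}
The map $s\mapsto\ell_j(s,\bar c)$ is bi-Lipschitz from $[0,\bar s_j]$ onto $[0,\bar U_j(0)]$. Therefore
\[
g_j(\bar U_j(x))=\theta_j(\bar U(x))-\gamma_j(\bar c),\qquad|x|^2/2\le\bar s_j,
\]
defines a $C$-Lipschitz function with $g_j(0)=0$. Extend it to $[0,\infty)$ by a constant. Define $G_j$ and $\Psi_j$ by
\[
G_j(0)=0,\qquad G_j'=F_j'+\eps g_j\circ F_j',\qquad\Psi_j=\Phi_j-\phi_j(\bar s_j).
\]
Then
\begin{equation}\label{eq:G}
G_j''=(1+O(\eps))F_j''\ \text{ a.e.},\qquad G_j'(\bar\rho_j)=(-\Psi_j)_+ .
\end{equation}
The function $\Pi_j(r)=rG_j'(r)-G_j(r)=\int_0^rtG_j''(t)\dd t$ satisfies $r\Pi_j'\ge(1-C|\eps|)\Pi_j$ by McCann's condition. So Lemma \ref{lem:transport} applies to $G_j$.

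We split the energy as in \cite[Section 5]{MP}. For a density $\sigma$ of any mass, let
\[
\cI_j(\sigma)=\int\big[G_j(\sigma)-G_j(\bar\rho_j)+\Psi_j(\sigma-\bar\rho_j)\big]=\int\big[B_{G_j}(\sigma|\bar\rho_j)+(\Psi_j)_+\sigma\big].
\]
Put $\cI(\rrho)=\sum_j\cI_j(\rho_j)$ and $\cK(\rrho)=\int(\rho_1-\bar\rho_1)K*(\rho_2-\bar\rho_2)$, and define $\cR=\cE-\cE(\bar\rrho)$ with the radial minimizer. Then
\[
\cR(\rrho)=\int B_{\cF}(\rrho|\bar\rrho)+\sum_j\int(\bar p_j+\Phi_j-\bar c_j)\rho_j+\cK(\rrho).
\]
Here $\bar p_j+\Phi_j-\bar c_j=(-\ell_j(|x|^2/2,\bar c))_+=(1+O(\eps))(\Psi_j)_+$. With \eqref{eq:breg} and \eqref{eq:G}, we conclude that
\begin{equation}\label{eq:split}
\cR=(1+O(\eps))\,\cI+\cK .
\end{equation}
Given $\rrho$, we shall use the notations
\[
B=\sum_jB_{F_j}(\rho_j|\bar\rho_j),\qquad\Omega_M=\{\max_j\rho_j>M\},\qquad\Omega=\Omega_M\cup\{|x|>R\}.
\]

\begin{lemma}\label{lem:ck}
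If $\rrho\in\X$ has finite energy, then
\[
\int B+\int_\Omega(1+|x|^2)(\rho_1+\rho_2)+\|\rrho-\bar\rrho\|_*^2\le C\cI(\rrho).
\]
\end{lemma}
\begin{proof}
The first term is bounded by \eqref{eq:G}. For the second, use $\Psi_j\ge c(1+|x|^2)$ for $|x|>R$, and $B\ge c\max_j\rho_j$ on $\Omega_M$. For the third, we argue as in \cite{MP}. By \eqref{eq:profile},
\begin{equation}\label{eq:sing}
\int_{\{\bar\rho_j>0\}}\bar\rho_j^{-\beta_j}\le C .
\end{equation}
Thus \eqref{eq:power} and the Cauchy--Schwarz inequality give $\|\rho_j-\bar\rho_j\|_{L^1}=2\int(\bar\rho_j-\rho_j)_+\le C\sqrt{\cI}$. Finally, $(\int_{|x|>R}|x|\rho_j)^2\le\int_{|x|>R}|x|^2\rho_j\le C\cI$.
\end{proof}

\subsection{Transport inequalities with remainder}
Our change of unknowns will not preserve mass. So let $\sigma_1,\sigma_2$ be densities of masses $m_j\in[\frac12,2]$, with finite second moments and $G_j(\sigma_j)\in L^1$. Define $\bar\sigma_j$ by $G_j'(\bar\sigma_j)=(b_j-\Psi_j)_+$, where the constant $b_j$ is chosen to give mass $m_j$. By convexity, $\bar\sigma_j$ minimizes $\cI_j$ among densities of this mass. Put
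\begin{gather*}
\mu_j=\sigma_j/m_j,\qquad\bar\mu_j=\bar\sigma_j/m_j,\qquad a_j=\int x\mu_j,\qquad W=\dst(\mmu,\bar\mmu),\\
\eta=|a_1+a_2|+\sum_j|m_j-1|,\qquad
S=\sum_j\frac1{m_j}\int\big[G_j(\sigma_j)-G_j(\bar\sigma_j)\big]+\cW(\mmu)-\cW(\bar\mmu).
\end{gather*}
The difference $\bar\sigma_j-\bar\rho_j$ has a fixed sign and uniformly bounded support, so $\|\bar\mmu-\bar\rrho\|_*\le C\eta$. Expanding $\cW$ about $\bar\rrho$ gives
\begin{equation}\label{eq:S}
S=\sum_j\frac{\cI_j(\sigma_j)-\cI_j(\bar\sigma_j)}{m_j}+\cK(\mmu)-\cK(\bar\mmu).
\end{equation}
The first inequality below strengthens Talagrand's inequality. The second is an HWI inequality in the sense of \cite{OV,CMV}.

\begin{proposition}\label{prop:TH}
There is $c_0>0$, independent of $\eps$, such that
\begin{equation}\label{eq:T}
S+C\eta(W+\eta)\ge\frac\lambda2W^2+\big(c_0W^2-C\cT(\mmu)\big)_+ .
\end{equation}
If $q_j=G_j'(\sigma_j)\in H^1_{\rm loc}$, $\sigma_jq_j\in L^1$ and $D=\sum_j\int\mu_j|\nabla(q_j+K*\mu_{j'})|^2<\infty$, then also
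\begin{equation}\label{eq:H}
S\le W\sqrt D-\frac\lambda2W^2+\frac\lambda2\eta^2 .
\end{equation}
\end{proposition}
\begin{proof}
Under the assumptions for \eqref{eq:H}, we have $\Pi_j(\sigma_j)=G_j^*(q_j)\in W^{1,1}$, with gradient $\sigma_j\nabla q_j$. Add the last assertion of Lemma \ref{lem:transport} and \eqref{eq:Wconv}, both for the transport from $\mmu$ to $\bar\mmu$. This gives \eqref{eq:H}.

For \eqref{eq:T}, let $x+v_j$ be the Brenier map from $\bar\sigma_j$ to $\sigma_j$, and let
\[
\cN_j=\int\big[G_j(\sigma_j)-G_j(\bar\sigma_j)+\bar\sigma_jv_j\cdot\nabla\Psi_j\big].
\]
By \eqref{eq:Wconv} and \eqref{eq:bilinear},
\[
S+C\eta(W+\eta)\ge\frac\lambda2W^2+\sum_j\Big(\frac{\cN_j}{m_j}+\frac\lambda2|a_j|^2\Big).
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\cN_j\ge0,\qquad\int\bar\sigma_j|v_j|^2\le C\big(\cN_j+|a_j|^2+\cT(\mmu)\big).
\end{equation}

We drop the index $j$. The set $\ball=\{\bar\sigma>0\}$ is a centered ball of radius $2r_0\simeq1$, and $v\in BV_{\rm loc}(\ball)$. The weight $w=\Pi(\bar\sigma)$ is Lipschitz, with $\nabla w=-\bar\sigma\nabla\Psi$ and $w\le C\bar\sigma\le C$. Also, $w\ge c$ on $\ball_0=\{|x|<r_0\}$. The integrations by parts below are justified by replacing $w$ with $(w-\delta)_+$ and letting $\delta\downarrow0$.

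First, $\int\bar\sigma v\cdot\nabla\Psi=\int_\ball w\dd(\dv v)$. The singular part $D^sv$ is positive semi-definite, so \eqref{eq:transport} gives
\begin{equation}\label{eq:N}
\cN\ge c\int_\ball wN(|\nabla v|)\dd x+\int_\ball w\dd|D^sv|\ge0 .
\end{equation}
Next, let $0\le f\in BV_{\rm loc}(\ball)$ vanish on at least half of $\ball_0$. The field $X=x\max\{|x|,r_0\}^{-d}$ is bounded. On $\ball\setminus\ball_0$, it is divergence free and satisfies $X\cdot\nabla\Psi\ge c$. We have
\[
\int\bar\sigma f\,X\cdot\nabla\Psi=\int_{\ball_0}wf\dv X+\int_\ball wX\cdot\mathrm dDf .
\]
Together with the Poincar\'e inequality $\int_{\ball_0}f\le C|Df|(\ball_0)$, this yields
\[
\int\bar\sigma f\le C\int_\ball w\dd|Df| .
\]
Let $y^i$ be a median of the component $v^i$ on $\ball_0$, and take $f=N((v^i-y^i)_\pm)$. Since $0\le N'\le1$ and $(N')^2\le2N$, we have $N'(t)z\le\delta N(t)+C_\delta N(z)$ for all $t,z\ge0$ and $\delta>0$. The chain rule in $BV$ thus gives
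\[
|Df|\le\big(\delta f+C_\delta N(|\nabla v|)\big)\dd x+|D^sv| .
\]
For small $\delta$, the first term can be absorbed, because $w\le C\bar\sigma$ and $v\in L^2(\bar\sigma)$. Summing over $i$ and both signs, we get $\int\bar\sigma N(|v-y|)\le C\cN$ from \eqref{eq:N}.

As $a=\int\bar\mu v$, Jensen's inequality gives $N(|a-y|)\le C\cN$. Hence $\int\bar\sigma N(|v|)\le C(\cN+|a|^2)$. Finally,
\[
|v|^2\le CN(|v|)+4(|x+v|-R)_+^2\qquad\text{on }\ball,
\]
as one sees by distinguishing whether $|v|\le2(R+2r_0)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:min}
We have $\cR\simeq\cI$ on $\X$, and Theorem \ref{thm:main}(i) holds.
\end{corollary}
\begin{proof}
Take $\sigma_j=\rho_j$, so that $\eta=0$ and $\bar\sigma_j=\bar\rho_j$. Then \eqref{eq:T} gives $\cI+\cK\ge\frac\lambda2\dst(\rrho,\bar\rrho)^2$. By \eqref{eq:second}, $|\cK|\le\frac\Lambda2\dst(\rrho,\bar\rrho)^2$. Hence $\cI\le(1+\Lambda/\lambda)(\cI+\cK)$. Also, $|\cK|\le C\cI$ by \eqref{eq:bilinear} and Lemma \ref{lem:ck}. The claims now follow from \eqref{eq:split} and Lemma \ref{lem:ck}.
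\end{proof}

\section{Minimizing movement scheme}\label{sec:jko}

We use the scheme of \cite{JKO}, along the lines of \cite{DEF,BMZ,MP}. The gradient estimate in \cite{MP} relies on \eqref{eq:old}, so we give a separate proof.

\subsection{The single step}
\begin{lemma}\label{lem:step}
Let $\tau>0$, and let $\hat\rrho\in\X$ have compact support and finite energy. Then $\cE+\dst(\cdot,\hat\rrho)^2/(2\tau)$ has minimizers among all pairs with finite second moments. Every minimizer $\rrho$ lies in $\X$, and its $U$ is Lipschitz with compact support. The Brenier map from $\rho_j$ to $\hat\rho_j$ is $x+\tau\xi_j$. In particular, $\dst(\rrho,\hat\rrho)^2=\tau^2\cD(\rrho)$.
\end{lemma}
\begin{proof}
Minimizers exist by the direct method. They lie in $\X$, since otherwise a common translation would lower the distance and keep the energy.

Let $\hat\rho_j$ be supported in $\{|x|\le L\}$. For a probability density $\nu$, let $\mathcal C(\nu)$ be the set of convex $L$-Lipschitz functions $\varphi$ with $\varphi(0)=0$ and $\nabla\varphi_\#\nu=\hat\rho_j$. By Brenier's theorem, this set is nonempty and convex. It is compact under locally uniform convergence, which implies a.e.\ convergence of the gradients.

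Consider the convex set of all bounded $f$ with $\int f=0$ and $\rho_j+f\ge0$ that are supported in a set on which $|x|$ and $\rrho$ are bounded. Choose $\varphi^s\in\mathcal C(\rho_j+sf)$. By Kantorovich duality, passing from $\rho_j$ to $\rho_j+sf$ increases $\dst^2/2$ by at most $s\int(|x|^2/2-\varphi^s)f$. Along a sequence $s\downarrow0$, the $\varphi^s$ converge to some $\varphi\in\mathcal C(\rho_j)$, and minimality gives
\[
\int\Big[p_j+K*\rho_{j'}+\frac{|x|^2/2-\varphi}\tau\Big]f\ge0 .
\]
This expression is affine in $f$, and it is affine and continuous in $\varphi$. By the minimax theorem \cite{Fan}, a single $\varphi_j\in\mathcal C(\rho_j)$ works for all $f$. As in Section \ref{sec:min}, it follows that $U=\sU(z)$ with
\[
z_j=\mathrm{const}_j-K*\rho_{j'}-(|x|^2/2-\varphi_j)/\tau .
\]
The $z_j$ are locally Lipschitz and negative for large $|x|$, so $U$ is Lipschitz with compact support. Differentiating $p_j=z_j$ on $\{\rho_j>0\}$ gives $\nabla\varphi_j=x+\tau\xi_j$.
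\end{proof}

\subsection{Convergence to a weak solution}
Let $\rrho^0\in\X$ have finite energy. Cut it off at $|x|=1/\tau$, spread the missing mass over a fixed bounded set of positive measure on which $\rrho^0$ is bounded, and recenter. This produces compactly supported $\rrho_\tau^0\in\X$ that converge to $\rrho^0$ in $\dst$ and in energy. Define $\rrho^n_\tau$ by iterating Lemma \ref{lem:step}, and write
\[
\cR_n=\cR(\rrho_\tau^n),\qquad\cD_n=\cD(\rrho_\tau^n),\qquad\delta_n=(\cR_{n-1}-\cR_n)/\tau .
\]
Let $\rrho^{n,s}$ be the result of a step of length $s\in(0,\tau)$ from $\rrho^{n-1}_\tau$. By Lemma \ref{lem:step}, De Giorgi's identity \cite[Theorem 3.1.4]{AGS} takes the form
\begin{equation}\label{eq:DG}
\delta_n=\frac12\cD_n+\frac1{2\tau}\int_0^\tau\cD(\rrho^{n,s})\dd s .
\end{equation}
Longer steps travel further and reach lower energy \cite[Lemma 3.1.2]{AGS}. Hence
\begin{equation}\label{eq:mono}
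\cR(\rrho^{n,s})\ge\cR_n,\qquad\dst(\rrho^{n,s},\rrho_\tau^n)\le2\tau\sqrt{\cD_n}.
\end{equation}

\begin{proposition}\label{prop:exist}
Along a sequence $\tau\downarrow0$, the curves $\rrho_\tau(t)=\rrho_\tau^{\lceil t/\tau\rceil}$ converge narrowly, at every $t\ge0$, to a weak solution with initial value $\rrho^0$.
\end{proposition}
\begin{proof}
Fix $T>0$. In this proof, $C_T$ may depend on $T$ and $\rrho^0$. By \eqref{eq:DG}, $\tau\sum_n\cD_n\le2\cR_0$. Therefore $\dst(\rrho_\tau(s),\rrho_\tau(t))^2\le2\cR_0(|t-s|+\tau)$. The Arzel\`a--Ascoli argument gives a subsequence with a H\"older continuous limit $\rrho$ in $\X$, of bounded energy.

We obtain an $H^1$-bound by a variant of the flow interchange argument \cite{MMS}. Let
\[
Q_j(r)=\min\{r^{1+\beta_j},r\},\qquad H_j(r)=r\int_1^rQ_j(t)t^{-2}\dd t .
\]
Then $rH_j'-H_j=Q_j$ and $r\log r\le H_j(r)\le r^2$. Moreover, $Q_j(\rho_j)$ is a Lipschitz function of $U_j$. Apply Lemma \ref{lem:transport} to $H_j$, for a step from $\hat\rrho$ to $\rrho$. Since $\Delta K\le d\Lambda$, we get
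\[
\int H_j(\hat\rho_j)-\int H_j(\rho_j)\ge\tau\int\nabla Q_j(\rho_j)\cdot\nabla p_j-\tau d\Lambda .
\]
We have $\nabla Q_j(\rho_j)=k_j\nabla U_j$, where $0\le k_j\le C$, and $k_j\ge c$ on $\{\rho_j<1\}$. Also, $|\nabla p_j-\nabla U_j|\le C|\eps||\nabla U|$. Distinguishing whether $\rho_j<1$ or $\rho_j\ge1$, we find
\begin{equation}\label{eq:coercive}
\sum_j\big[\nabla Q_j(\rho_j)\cdot\nabla p_j+\rho_j|\nabla p_j|^2\big]\ge c|\nabla U|^2 .
\end{equation}
Now sum over the steps, using $\int\rho_j|\nabla p_j|^2\le C(\cD+\cM)$ and $\int\rho_j\log\rho_j\ge-C-\cM$. This gives $\int_0^T\|\nabla U_\tau\|_{L^2}^2\le C_T$. Since $\min\{U_j,1\}\le C\rho_j$, the Poincar\'e inequality for $(U_j-1)_+$ upgrades this to $\int_0^T\|U_\tau\|_{H^1}^2\le C_T$.

For $L>0$, the pairs with $\|U\|_{H^1}\le L$ and $\cM\le C_T$ form a precompact set in $L^1$, by the theorems of Rellich and Scheff\'e. On its closure, the narrow and the $L^1$-topology coincide. Each $\rrho_\tau(t)$ belongs to this set except for times in a set of measure at most $C_T/L^2$. Hence the subsequence is Cauchy in $L^1((0,T)\times\R^d)$.

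It follows that $U_\tau\rightharpoonup U$ and $p_\tau\rightharpoonup p$ in $L^2(0,T;H^1)$, so $\xi_{\tau,j}\rightharpoonup\xi_j$ in $L^2_{\rm loc}$. Since $\sqrt{\rho_{\tau,j}}\to\sqrt{\rho_j}$ in $L^2$, the $L^2$-bounded sequence $\sqrt{\rho_{\tau,j}}\,\xi_{\tau,j}$ has the weak limit $\sqrt{\rho_j}\,\xi_j$. Thus $\int_0^T\cD(\rrho)<\infty$, and the fluxes converge weakly in $L^1$. Finally, for $\zeta\in C_c^\infty(\R^d)$, Taylor's formula gives in each step
\[
\Big|\int\zeta(\hat\rho_j-\rho_j)-\tau\int\rho_j\xi_j\cdot\nabla\zeta\Big|\le\tau^2\|\nabla^2\zeta\|_\infty\cD(\rrho).
\]
These errors sum to $O(\tau)$, so the limit solves \eqref{eq:system}.
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:exp}

In the first three subsections, $\rrho\in\X$ is a fixed pair with finite $\cR$ and $\cD$, and $u_j=p_j+\Phi_j$. We freely use $\cI\simeq\cR$. By \eqref{eq:bilinear} and Lemma \ref{lem:ck},
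\begin{equation}\label{eq:gradu}
\sum_j\int\rho_j|\nabla u_j|^2+\sum_j\int_\Omega\rho_j|\nabla p_j|^2\le C(\cD+\cR).
\end{equation}

\subsection{Controlling the pressure}
\begin{lemma}\label{lem:P}
We have $\int_{\Omega_M}P\le C(\cD+\cR)$ and $\int P\le C+C\sqrt{\cD+\cR}$. If $\cR\le1$, then
\[
\int_{|x|>R}P\le C\cR^\alpha\sqrt{\cR(\cD+\cR)},\qquad\alpha=\frac1{d+1}.
\]
\end{lemma}
\begin{proof}
Let $m=\int_\Omega(\rho_1+\rho_2)\le C\min\{1,\cR\}$. By \eqref{eq:gradP} and \eqref{eq:gradu}, $\int_\Omega|\nabla P|\le C\sqrt{m(\cD+\cR)}$. We use the Sobolev inequality in the form $\int f\le C|\{f>0\}|^{1/d}|Df|(\R^d)$ for $0\le f\in BV(\R^d)$.

Outside $\Omega_M$, we have $P\le C_*\max_j\rho_j^2$ for a constant $C_*$. Take $f=(P-C_*M^2)_+$, which vanishes outside $\Omega_M$. Since $|\Omega_M|\le m$, we get $\int_{\Omega_M}P\le Cm+C\sqrt{m(\cD+\cR)}$. The first two claims follow.

For the last claim, let $k=\cR^\alpha\in(0,1]$ and $f=(P-C_*k^2)_+\mathbf 1_{\{|x|>R\}}$. Then $|\{f>0\}|\le m/k$. Integrating along rays to bound the jump at $|x|=R$, we get $|Df|(\R^d)\le2\int_\Omega|\nabla P|$. Also, $\min\{P,C_*k^2\}\le C_*k\max_j\rho_j$. Hence
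\[
\int_{|x|>R}P\le Ckm+C(m/k)^{1/d}\sqrt{m(\cD+\cR)},
\]
and it remains to insert $m\le C\cR$.
\end{proof}

\subsection{The change of unknowns}
\begin{proposition}\label{prop:sigma}
There are densities $\sigma_1,\sigma_2$ such that $q_j=G_j'(\sigma_j)\in H^1_{\rm loc}$, $q_j\le2U_j$, and
\begin{gather}
|\sigma_j-\rho_j|\le C|\eps|\rho_j,\label{eq:s1}\\
\int\rho_j|\nabla(q_j-p_j)|^2\le C\eps^2(\cD+\cR),\label{eq:s2}\\
\|\sigma_j-\rho_j\|_*\le C|\eps|\sqrt\cR,\label{eq:s3}\\
\cI_j(\rho_j)\le\cI_j(\sigma_j)+C|\eps|(\cD+\cR).\label{eq:s4}
\end{gather}
\end{proposition}
\begin{proof}
We treat $j=1$. Let $\chi=\chi(\rho_1)$ equal $1$ for $\rho_1\le M$ and $0$ for $\rho_1\ge2M$, and be affine in between. Define
\begin{gather*}
A=\theta_1(U)-\gamma_1(u),\qquad A'=\partial_1h(\rho_1,\min\{\rho_1,\rho_2\}),\\
e=\chi A+(1-\chi)A'-g_1(U_1),\qquad q_1=G_1'(\rho_1)+\eps e .
\end{gather*}
Regard these as functions of $x$ and $U$. Both $A$ and $A'$ are $C$-Lipschitz in $U$, by \eqref{eq:h}. Both vanish for $U_1=0$, by Lemma \ref{lem:gamma}(a) and $\nabla h(0)=0$. In particular, they are bounded where $\chi$ varies. Thus $e$ is $C$-Lipschitz in $U$, and $|e|\le CU_1$. By Lemma \ref{lem:gamma}(c) and the definition of $g_1$,
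\begin{equation}\label{eq:e0}
e=0\qquad\text{if }U=\bar U(x).
\end{equation}
We have $0\le q_1\le2U_1$ and $q_1\in H^1_{\rm loc}$, and we set $\sigma_1=(G_1')^{-1}(q_1)$.

\emph{Proof of \eqref{eq:s1}.} If $\rho_1\le2M$, then $\sigma_1\le C$, and \eqref{eq:power} gives
\begin{equation}\label{eq:small}
\rho_1^{\beta_1}|\sigma_1-\rho_1|\le C|\eps e|\le C|\eps|\rho_1^{1+\beta_1}.
\end{equation}
If $\rho_1>2M$, then $\sigma_1\ge M$. Choose $z$ between $\rho_1$ and $\sigma_1$ with $F_1'(\sigma_1)-F_1'(\rho_1)=F_1''(z)(\sigma_1-\rho_1)$. Then $F_1''(z)\ge c$. Using $\partial_1h(z,0)=0$ and \eqref{eq:h}, we get
\[
|A'|\le|\partial_1h(z,\min\{\rho_1,\rho_2\})|+\kappa|F_1'(z)-F_1'(\rho_1)|\le\kappa F_1''(z)\big(\rho_1+|\sigma_1-\rho_1|\big).
\]
As $g_1$ is bounded, it follows that
\[
F_1''(z)|\sigma_1-\rho_1|\le2|\eps e|\le C|\eps|F_1''(z)\big(\rho_1+|\sigma_1-\rho_1|\big),
\]
which gives \eqref{eq:s1}.

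\emph{Proof of \eqref{eq:s2}.} We have $p_1-q_1=\eps\Gamma$, where
\[
\Gamma=\chi\gamma_1(u)+(1-\chi)\big[\partial_1h(\rrho)-A'\big].
\]
We claim that $\Gamma=0$ unless $\rho_1\le C\rho_2$. The bracket vanishes if $\rho_2\le\rho_1$. If the first term is nonzero and $\rho_2\le\rho_1$, then both densities are at most $2M$, and Lemma \ref{lem:gamma}(b) gives $\rho_1\simeq U_1\le CU_2\le C\rho_2$. This proves the claim, and so $\nabla\Gamma=0$ a.e.\ on $\{\rho_1>C\rho_2\}$.

On $\{\rho_1\le M\}$ we have $\Gamma=\gamma_1(u)$, hence $|\nabla\Gamma|\le C|\nabla u|$ a.e.\ there. Elsewhere, the Lipschitz bounds give $|\nabla\Gamma|\le C(|\nabla U|+|x|)\le C(|\nabla u|+|x|)$. Altogether,
\[
\rho_1|\nabla\Gamma|^2\le C\sum_j\rho_j|\nabla u_j|^2+C\mathbf 1_\Omega|x|^2\rho_1 .
\]
Now \eqref{eq:s2} follows from \eqref{eq:gradu} and Lemma \ref{lem:ck}.

\emph{A pointwise estimate.} We show that outside $\Omega_M$,
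\begin{equation}\label{eq:point}
(\rho_1+\bar\rho_1)^{\beta_1/2}|\sigma_1-\rho_1|\le C|\eps|\sqrt B .
\end{equation}
On this set, \eqref{eq:power} gives
\begin{equation}\label{eq:UB}
|U_j-\bar U_j|\le C(\rho_j+\bar\rho_j)^{\beta_j/2}\sqrt B .
\end{equation}
If $|\rho_1-\bar\rho_1|\ge\bar\rho_1/2$, then $\rho_1\le3|\rho_1-\bar\rho_1|$, and \eqref{eq:point} follows from \eqref{eq:s1} and \eqref{eq:power}. Otherwise $\rho_1\simeq\bar\rho_1$, and by \eqref{eq:small} it suffices to show $|e|\le C\rho_1^{\beta_1/2}\sqrt B$.

For $\beta_1=0$, this follows from \eqref{eq:e0}, \eqref{eq:UB} and the Lipschitz bound on $e$. For $\beta_1>0$, we have $\gamma_1\equiv0$ and $e=\partial_1h(\rrho)-g_1(U_1)$. By \eqref{eq:h}, $|\partial_1\partial_2h|\le\kappa\sqrt{F_1''F_2''}$. So replacing $\rho_2$ by $\bar\rho_2$ changes $e$ by at most
\[
C\rho_1^{\beta_1/2}(\rho_2+\bar\rho_2)^{\beta_2/2}|\rho_2-\bar\rho_2|\le C\rho_1^{\beta_1/2}\sqrt B .
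\]
After this replacement, $|e|\le C|U_1-\bar U_1|$ by \eqref{eq:e0}, and \eqref{eq:UB} applies. This proves \eqref{eq:point}.

\emph{Proof of \eqref{eq:s3}.} On $\Omega_M\cup\{\bar\rho_1=0\}$ we have $\rho_1\le2|\rrho-\bar\rrho|$, and we use \eqref{eq:s1} and Lemma \ref{lem:ck}. On the complement we use \eqref{eq:point}, \eqref{eq:sing} and the Cauchy--Schwarz inequality.

\emph{Proof of \eqref{eq:s4}.} By convexity and \eqref{eq:G},
\[
\cI_1(\rho_1)-\cI_1(\sigma_1)\le\int\big(2|U_1-\bar U_1|+(\Psi_1)_+\big)|\sigma_1-\rho_1| .
\]
The part with $\Psi_1$ is at most $C|\eps|\cI$ by \eqref{eq:s1}. Outside $\Omega_M$, the remaining integrand is at most $C|\eps|B$, by \eqref{eq:point} and \eqref{eq:UB}. On $\Omega_M$, it is at most
\[
C|\eps|\rho_1(U_1+1)\le C|\eps|\big(P+F_1(\rho_1)+\rho_1\big)\le C|\eps|(P+B).
\]
Lemmas \ref{lem:ck} and \ref{lem:P} finish the proof.
\end{proof}

\subsection{Energy--dissipation inequalities}
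\begin{proposition}\label{prop:PL}
Theorem \ref{thm:main}(ii) holds. Moreover, there is $\lambda_*>\lambda$, independent of $\eps$, such that
\begin{equation}\label{eq:improved}
\cD\ge2\lambda_*\cR-C\cT .
\end{equation}
\end{proposition}
\begin{proof}
We apply Proposition \ref{prop:TH} to the densities from Proposition \ref{prop:sigma}. Write $\omega=|\eps|(\cD+\cR)$. By \eqref{eq:s1} and \eqref{eq:s3}, $|m_j-1|\le C|\eps|\min\{1,\sqrt\cR\}$. Since $\|\rrho\|_*\le C(1+\sqrt\cR)$, it follows that
\[
\mu_j\le(1+C|\eps|)\rho_j,\qquad\|\mmu-\rrho\|_*+\eta\le C|\eps|\sqrt\cR .
\]
Thus $\cT(\mmu)\le2\cT(\rrho)$. By \eqref{eq:s2} and \eqref{eq:bilinear}, $D\le\cD+C\omega$. In \eqref{eq:S}, we have
\[
\cI_j(\bar\sigma_j)\le\cI_j(m_j\bar\rho_j)\le C\eta^2,\qquad|\cK(\bar\mmu)|\le C\eta^2,\qquad|\cK(\mmu)-\cK(\rrho)|\le C|\eps|\cR .
\]
With \eqref{eq:s4} and \eqref{eq:split}, this gives $S\ge\cR-C\omega$.

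For every $\delta\ge0$, \eqref{eq:H} and Young's inequality yield
\begin{equation}\label{eq:young}
S\le\frac{\cD}{2(\lambda+\delta)}+\frac\delta2W^2+C\omega .
\end{equation}
The choice $\delta=0$ proves Theorem \ref{thm:main}(ii).

Comparing \eqref{eq:T} with \eqref{eq:H} shows that $W^2\le C(\cD+\cR)$. Hence \eqref{eq:T} gives $(\frac\lambda2+c_0)W^2\le S+C\cT+C\omega$. Insert this into \eqref{eq:young} with $\delta=c_0$. The result is
\[
2\,\frac{(\lambda+c_0)^2}{\lambda+2c_0}\,\cR\le\cD+C\cT+C\omega .
\]
The fraction equals $\lambda+c_0^2/(\lambda+2c_0)$, so \eqref{eq:improved} follows for small $|\eps|$.
\end{proof}

\subsection{Exponential decay}\label{sec:decay}
\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We work with the scheme of Section \ref{sec:jko} for small $\tau$, and set $\vartheta=1+2\lambda\tau$. By Proposition \ref{prop:exist} and lower semi-continuity of the energy, it suffices to prove $\vartheta^n\cR_n\le C\cR_0$.

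\emph{Step 1: the energy.} Insert Proposition \ref{prop:PL} into \eqref{eq:DG} and use \eqref{eq:mono}. Since $\sqrt\cT$ is $1$-Lipschitz with respect to $\dst$, we have $\cT(\rrho^{n,s})\le2\cT(\rrho^n_\tau)+16\tau^2\delta_n$. With $\lambda'=(\lambda+\lambda_*)/2>\lambda$, we obtain
\begin{equation}\label{eq:disc}
\delta_n\ge\tfrac12\cD_n,\qquad\delta_n\ge\lambda\cR_n,\qquad\delta_n\ge2\lambda'\cR_n-C\cT(\rrho_\tau^n).
\end{equation}

\emph{Step 2: the moments.} Let $\psi$ be convex with bounded Hessian, and let $Y_n=\sum_j\int\psi\rho^n_{\tau,j}$. By Lemma \ref{lem:step}, convexity and \eqref{eq:gradP},
\[
\frac{Y_n-Y_{n-1}}\tau\le\int P\Delta\psi-\sum_j\int\rho_j\nabla\psi\cdot\nabla K*\rho_{j'},\qquad\rrho=\rrho_\tau^n .
\]
For $\psi=|x|^2$, the last sum equals $2\iint(x-y)\cdot\nabla K(x-y)\rho_1(x)\rho_2(y)$, which is at least $2\lambda Y_n$. For $\psi=(|x|-R)_+^2$, it is also at least $2\lambda Y_n$, provided that $\cR_n$ does not exceed a small constant $\cR_*\in(0,1]$. Indeed, \eqref{eq:bilinear} and Lemma \ref{lem:ck} then give
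\[
\frac x{|x|}\cdot\nabla K*\rho_{j'}\ge\lambda|x|-C\sqrt{\cR_n}\ge\lambda(|x|-R).
\]

Let $n_*$ be the number of indices $n\ge1$ with $\cR_n>\cR_*$. It is finite by \eqref{eq:disc}. We use $Y=\cM$ in the range $0<n\le n_*$, and $Y=\cT$ in the range $n>n_*$. By Lemma \ref{lem:P} and \eqref{eq:disc}, $\int P\Delta\psi$ is at most $C\cR_n^{-1/2}\delta_n$ in the first range, and at most $C\cR_n^\alpha\delta_n$ in the second. Since $(1+\lambda\tau)\cR_n\le\cR_{n-1}$, we have in both ranges
\begin{equation}\label{eq:Y}
\vartheta Y_n-Y_{n-1}\le Cw_n(\cR_{n-1}-\cR_n),\qquad w_n=(1+\lambda\tau)^{-\alpha|n-n_*|}.
\end{equation}
These weights satisfy $\tau\sum_nw_n\le C$ and $w_{n+1}-w_n/\vartheta\le3\lambda\tau w_n$.

\emph{Step 3: conclusion.} Consider a nonempty one of the two ranges, and let $k\in\{0,n_*\}$ be the index preceding it. By Lemma \ref{lem:ck}, $\cT\le C\cR$ and $\cM\le C(1+\cR)$. Thus $Y_k\le C\cR_k$ in either case. Put $y_n=\vartheta^nY_n$ and $z_n=\vartheta^n\cR_n$. Multiplying \eqref{eq:Y} by $\vartheta^{n-1}$ and summing by parts, we get
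\[
y_n\le Cz_k+C\tau\sum_{k<i<n}w_iz_i .
\]
As $\cT\le Y$, the last inequality in \eqref{eq:disc} gives $(1+2\lambda'\tau)z_n\le(1+2\lambda\tau)z_{n-1}+C\tau y_n$. Because $\lambda'>\lambda$, this implies $z_n\le\max\{z_{n-1},Cy_n\}$. Consequently,
\[
z_n\le Cz_k+C\tau\sum_{k<i<n}w_iz_i .
\]
The discrete Gronwall lemma yields $z_n\le Cz_k$ throughout the range. Combining the two ranges, we obtain $z_n\le Cz_0$ for all $n$.
\end{proof}

\subsection{The quadratic model}
\begin{proof}[Proof of Theorem \ref{thm:model}]
Now constants may depend on $\eps$. With $\Phi=\lambda|x|^2/2$ and $a=\int x\rho_1$, we have on $\X$
\begin{equation}\label{eq:Emodel}
\cE(\rrho)=\int\big[\cF(\rrho)+\Phi(\rho_1+\rho_2)\big]+\lambda|a|^2,
\end{equation}
as well as $\xi_1=\nabla(p_1+\Phi)+\lambda a$ and $\xi_2=\nabla(p_2+\Phi)-\lambda a$. Let $|\eps|<1$ and $\cD=\cD(\rrho)<\infty$, and put $q_j=\rho_j+\eps\min\{\rho_1,\rho_2\}\simeq\rho_j$.

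\emph{Step 1: the dissipation.} We have $q_j=p_j$ where $\rho_j\ge\rho_{j'}$, and $q_j=(p_j-\eps p_{j'})/(1-\eps)$ elsewhere. Thus
\[
\nabla(q_1+\Phi)=\zeta_1-\lambda k_1a,\qquad\nabla(q_2+\Phi)=\zeta_2+\lambda k_2a,
\]
where $k_j(x)\in\{1,\frac{1+\eps}{1-\eps}\}$ and $\int q_j|\zeta_j|^2\le C\cD$. Integrate these identities against $q_1$ and $q_2$, and subtract. Since $q_1-q_2=\rho_1-\rho_2$, the result is
\[
\lambda a\Big(2+\int(k_1q_1+k_2q_2)\Big)=\int(q_1\zeta_1-q_2\zeta_2).
\]
Hence $|a|^2+\sum_j\int q_j|\nabla(q_j+\Phi)|^2\le C\cD$.

Choose $b_j$ such that $(b_j-\Phi)_+$ has the same mass as $q_j$, and let
\[
g(q,b)=\tfrac12q^2+\tfrac12(b-\Phi)_+^2-q(b-\Phi)\ge0 .
\]
Lemma \ref{lem:transport} and Young's inequality give the entropy--dissipation inequality of the porous medium equation \cite{CT,O}, namely $2\lambda\int g(q_j,b_j)\le\int q_j|\nabla(q_j+\Phi)|^2$.

\emph{Step 2: the energy.} By symmetry, assume $b_1\ge b_2$. Let $k=\frac{1-\eps}{1+\eps}$ and
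\[
Z(\rrho)=\cF(\rrho)+(\Phi-b_1)\rho_1+\big(\Phi-\eps b_1-(1-\eps)b_2\big)\rho_2+\tfrac12(b_1-\Phi)_+^2+\tfrac k2(b_2-\Phi)_+^2 .
\]
Let $q^+$ and $q^-$ be the larger and the smaller of $q_1,q_2$. Then $2\cF(\rrho)=(q^+)^2+k(q^-)^2$ and $\rho_1+\rho_2=q^++kq^-$. With $L=(b_1-b_2)(q_2-q_1)_+\ge0$, it follows that
\begin{align*}
Z(\rrho)&=g(q^+,b_1)+k\,g(q^-,b_2)+(1-\eps)L,\\
g(q_1,b_1)+g(q_2,b_2)&=g(q^+,b_1)+g(q^-,b_2)+L .
\end{align*}
These identities hold pointwise for arbitrary values of the densities. Thus $Z\ge0$ for every pair, and $\int Z(\rrho)\le C\cD$ by Step 1. For every $\rrho'\in\X$ of finite energy, \eqref{eq:Emodel} now gives
\[
\cE(\rrho)-\cE(\rrho')\le\int Z(\rrho)-\int Z(\rrho')+\lambda|a|^2\le C\cD .
\]
The functional \eqref{eq:Emodel} is strictly convex and has a unique minimizer. Taking it for $\rrho'$ gives $\cD\ge2\lambda_\eps\cR$.

\emph{Step 3: the solutions.} Section \ref{sec:jko} applies for all $|\eps|<1$. Indeed, $\cF$ is uniformly convex, the map defining $\sU$ is a contraction in the maximum norm, and \eqref{eq:coercive} follows from $\sum_j\nabla\rho_j\cdot\nabla p_j\ge(1-|\eps|)|\nabla\rrho|^2$. By \eqref{eq:DG} and \eqref{eq:mono}, $(1+2\lambda_\eps\tau)\cR_n\le\cR_{n-1}$. The decay estimate follows as $\tau\downarrow0$.

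\emph{Step 4: the case $|\eps|\ge1$.} For $\eps\ge1$, we have $\cE\ge\int(s^2/2+\Phi s)$ with $s=\rho_1+\rho_2$. Equality holds for radial pairs with $\rho_1\rho_2=0$. So every splitting of the profile $(b-\Phi)_+$ of mass $2$ into two disjoint radial parts of unit mass is a minimizer. For $\eps\le-1$, let $\rho_1=\rho_2$ concentrate at the origin. The infimum is $0$ for $\eps=-1$ and $-\infty$ for $\eps<-1$, and it is not attained.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

\begin{proposition}[The rate is optimal]
Let $K(x)=\lambda|x|^2/2$ in Theorem \ref{thm:main}, and suppose that $\rho_1^0$ has no finite moment of order greater than $2$. Then every weak solution with initial value $\rrho^0$ satisfies $\limsup_{t\to\infty}e^{2\lambda't}\cR(\rrho(t))=\infty$ for all $\lambda'>\lambda$.
\end{proposition}
\begin{proof}
The centers $a_j(t)=\int x\rho_j(t)$ are bounded by some $A$. Fix $T$, and let $\psi=(|x|-L(t))_+^2$ with $L(t)=(R+A)e^{\lambda(T-t)}-A$. Then $\Delta\psi\ge0$ and
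\[
\partial_t\psi-\lambda(x-a_j)\cdot\nabla\psi\ge-2\lambda\psi .
\]
We may test \eqref{eq:system} with $\psi$, because $\cM$ is bounded and $\cD$ is integrable on $(0,T)$. By \eqref{eq:gradP} and $P\ge0$,
\[
C\cR(\rrho(T))\ge\cT(\rrho(T))\ge e^{-2\lambda T}\int\big(|x|-(R+A)e^{\lambda T}\big)_+^2\rho_1^0 .
\]
If $\cR(\rrho(T))=O(e^{-2\lambda'T})$, then $\int_{|x|>r}\rho_1^0=O(r^{-2\lambda'/\lambda})$. This contradicts the assumption on $\rho_1^0$.
\end{proof}

\begin{proposition}[Smallness is needed for general kernels]
Let $F_j(r)=r^2/2$ and $h(r)=r_1r_2$. Let $K$ be an admissible kernel with $K(x)=|x|^2+|x|^4$ for $|x|\le1$. If $\eps<1$ is close to $1$, then the minimizer of $\cE$ in $\X$ is not unique.
\end{proposition}
\begin{proof}
Minimizers exist, since $\cF$ is uniformly convex. By symmetry, a unique one would have the form $(\bar\rho,\bar\rho)$, with $\bar\rho$ radial and $(1+\eps)\bar\rho=(\bar c-K*\bar\rho)_+$. The Hessian bounds and the mass constraint give $\bar\rho\ge c$ on a centered ball of radius $r_0\le1/2$, where $c$ and $r_0$ do not depend on $\eps\in[0,1)$. Fix a radial $f$ supported in this ball, with $|f|\le c$, $\int f=0$ and $\int|x|^2f\ne0$. Then
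\[
\cE(\bar\rho+f,\bar\rho-f)-\cE(\bar\rho,\bar\rho)=(1-\eps)\int f^2-\Big(2+\frac4d\Big)\Big(\int|x|^2f\Big)^2,
\]
which is negative for $\eps$ close to $1$.
\end{proof}

\begin{proposition}[Condition \eqref{eq:h} cannot be dropped]
Let $K(x)=|x|^2/2$, $F_1(r)=ar^2/2$, $F_2(r)=r^4/4$ and $h(r)=r_1r_2^2$, with $a>0$ small. For all small $\eps>0$, the function $\cF$ is strictly convex, and yet there are infinitely many steady states. These are continuous radial pairs in $\X$ for which $p_j+K*\rho_{j'}$ is locally constant on $\{\rho_j>0\}$.
\end{proposition}
\begin{proof}
Strict convexity on $[0,\infty)^2$ follows from
\[
\cF(r)=\frac1{2a}(ar_1+\eps r_2^2)^2+\Big(\frac14-\frac{\eps^2}{2a}\Big)r_2^4 .
\]
The map $\nabla\cF^*$ is continuous. The first component of $\nabla\cF^*(z,y)$ vanishes if and only if $z\le\eps y_+^{2/3}$, and in that case $\nabla\cF^*(z,y)=(0,y_+^{1/3})$.

For $b\in(0,\infty)^2$, let $\rrho^b=\nabla\cF^*(b_1-K,b_2-K)$. For $\eps=0$, the mass of $\rho_j^b$ is a strictly increasing function of $b_j$ alone. Both masses equal $1$ at a point $\bar b$, and $\bar b_1<\bar b_2$ because $a$ is small. Fix a compact rectangle around $\bar b$ on which $0<b_1<b_2$.

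Let $\eps>0$, and let $s>0$ be so small that $y_s=(2s/\eps)^{3/2}\le s<b_2-b_1$ on the rectangle. Write $y=b_2-K(x)$. On the shell $\{-s\le y\le y_s\}$, replace $\rrho^b$ by $\nabla\cF^*(y+s,y)$. The two definitions agree at $y=-s$ and at $y=y_s$. Hence the new pair is continuous, and $p_j+K$ is locally constant on $\{\rho_j>0\}$.

Its masses depend continuously on $b$. If first $\eps$ and then $s$ is small, they are uniformly close to the masses for $\eps=0$. By the Poincar\'e--Miranda theorem, both equal $1$ for some $b$ in the rectangle. Then $K*\rho_{j'}-K$ is constant, and the pair is a steady state. The supports of $\rho_2$ and $\rho_1$ end at $K=b_2$ and $K=b_2+s$, respectively, so different values of $s$ give different steady states.
\end{proof}

\end{document}
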